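\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[prop]{Definition}
\newtheorem{rmrk}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rd}[1]{{}^{\vee}\!#1}
\newcommand{\act}{\triangleright}
\newcommand{\tS}{\widetilde S}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\eps}{\varepsilon}
\newcommand{\modu}{\boldsymbol{\gamma}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

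\title[Monadic cointegrals for weak quasi-Hopf algebras]{Monadic cointegrals for weak quasi-Hopf algebras\\ and the intertwiner condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Berger, Gainutdinov and Runkel identified the four kinds of cointegrals on a finite-dimensional quasi-Hopf algebra with the monadic cointegrals of its module category. Their theorem applies to the finite tensor categories with integer Frobenius--Perron dimensions. We prove it for weak quasi-Hopf algebras, and so for all finite tensor categories. The base may be any commutative ring, and the modulus may be replaced by an arbitrary module.

We also settle the question they left open, whether the linear equation for a monadic cointegral implies the intertwiner condition. It does in dimension at most five, and for a generic twist of any quasi-Hopf algebra. In general it does not: there is a counterexample of dimension six, and one of dimension twelve with $\alpha=\beta=1$. We give a modified equation which always suffices.
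\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Monadic cointegrals}
A finite-dimensional Hopf algebra carries left and right cointegrals, and a pivotal one also carries symmetrised versions of both. Building on work of Shimizu \cite{Sh2}, Berger, Gainutdinov and Runkel \cite{BGR} defined all four in a finite tensor category $\C$. They use the monads
\begin{equation}\label{eq:monads}
\begin{aligned}
A_1(V)&=\int^{X}\rd X\otimes(V\otimes X), & A_2(V)&=\int^{X}X^\vee\otimes(V\otimes X),\\
A_3(V)&=\int^{X}(X\otimes V)\otimes\rd X, & A_4(V)&=\int^{X}(X\otimes V)\otimes X^\vee .
\end{aligned}
\end{equation}
These are Hopf monads, provided that $\C$ is pivotal when $i=1,4$. A \emph{monadic cointegral} is a morphism of $A_i$-modules $\one\to A_i(D)$, where $D$ is the distinguished invertible object.

The main theorem of that paper \cite[Thm.~1.2]{BGR} concerns a finite-dimensional quasi-Hopf algebra over an algebraically closed field. It gives explicit bijections from the cointegrals of Hausser and Nill \cite{HN}, and from their symmetrised versions \cite{SS,BGR1}, to the monadic cointegrals.

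\subsection{Application to weak quasi-Hopf algebras}
A finite tensor category comes from a quasi-Hopf algebra only if all its Frobenius--Perron dimensions are integers \cite[Prop.~2.6]{EO}. This restriction disappears for the weak quasi-Hopf algebras of Mack and Schomerus \cite{MS}, in which $\Delta(1)$ need not be $1\otimes1$; see Lemma~\ref{lem:reconstruct}.

For such an algebra $H$ the object $D$ need not be one-dimensional, so the modulus is no longer a character. We therefore define cointegrals with coefficients in an $H$-module $W$. They are linear maps $W\to H^*$, $w\mapsto\lambda_w$, subject to the equations in Definition~\ref{def:coint}. The classical notion is the case where $H$ is quasi-Hopf and $W$ is its modulus. Our main result is the following.

\begin{thm}\label{thm:A}
Let $H$ be a weak quasi-Hopf algebra over a commutative ring $k$, and let $W$ be an $H$-module, both finitely generated projective over $k$. Each row of Table~\ref{tab} is a linear bijection from the cointegrals of the given kind with coefficients in $W$ to the $A_i$-module morphisms from $\one$ to the given free module.
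\end{thm}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.7}
\begin{tabular}{c|c|c}
kind of $\lambda$ & value of its image at $(w,h)$ & free module\\ \hline
right symmetrised & $\lambda_{p^L_1w}\big(p^L_2\,S^{-1}(\beta)\,h\big)$ & $A_1(\rd W)$\\
right & $\lambda_{\bar f_2w}\big(S(\beta)\,h\,S^{-1}(\bar f_1)\big)$ & $A_2(W^\vee)$\\
left & $\lambda_{S^{-1}(\bar f_2)w}\big(S^{-2}(\beta)\,h\,\bar f_1\big)$ & $A_3(\rd W)$\\
left symmetrised & $\lambda_{p^R_2w}\big(p^R_1\,\beta\,h\big)$ & $A_4(W^\vee)$
\end{tabular}
\medskip
\caption{The free modules are realised inside $H^*\otimes W^*$. The inverse Drinfeld twist $\bar f$ and the elements $p^L,p^R$ are recalled in Section~\ref{sec:wqh}. Rows 1 and 4 require a pivot.}\label{tab}
\end{table}

All these spaces can be determined.

\begin{thm}\label{thm:B}
The right integrals of $H$ form an invertible $H$-module $D$, and each space in Theorem~\ref{thm:A} is isomorphic to $\Hom_H(W,D^\vee)$. In particular it is free of rank one for $W=D^\vee$. Over an algebraically closed field, $D$ is the distinguished invertible object.
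\end{thm}

These statements are proved as Theorems~\ref{thm:main}, \ref{thm:pivotal} and \ref{thm:exist}.

\subsection{The intertwiner condition}
For a quasi-Hopf algebra, an element $\ell\in H^*$ is a monadic cointegral for $A_2$ if it meets two requirements. It must be an $H$-module intertwiner $\one\to A_2(D)$, and it must solve a linear equation, recalled in \eqref{eq:M} below. For Hopf algebras the second requirement implies the first. A footnote in \cite[Sec.~3.3]{BGR} leaves the same implication for quasi-Hopf algebras as remaining to be shown. It turns out to be false.

\begin{thm}\label{thm:C}
Consider finite-dimensional quasi-Hopf algebras $H$ over an algebraically closed field.
\begin{enumerate}
\item Equation \eqref{eq:M} implies the intertwiner condition if all simple $H$-modules are one-dimensional, in particular if $\dim H\le5$. For any $H$, it does so for a Zariski-dense open set of twists of $H$.
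\item For every prime power $n+1\ge3$ there is a twist of a complex group algebra of dimension $n(n+1)$ for which the solution space of \eqref{eq:M} has dimension at least $n$. Thus the implication fails in dimension $6$.
\item It also fails for a twist of the complex group algebra of the alternating group of degree four, with $\alpha=\beta=1$ and $S^2=\id$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:single} repairs this. It gives a modified equation whose solutions are exactly the monadic cointegrals, in the full generality of Theorem~\ref{thm:B}. We do not classify all $H$ for which \eqref{eq:M} itself suffices.

\subsection{Comparison to earlier work}
The closest results are \cite[Thm.~1.2]{BGR} and the description of categorical cointegrals by Shibata and Shimizu \cite{SS}. Both concern quasi-Hopf algebras over a field. Existence and uniqueness of cointegrals are due to \cite{HN} for such algebras and to \cite{Sh2} for finite tensor categories. For quasi-Hopf algebras over certain commutative rings see \cite{Ka}.

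We take from \cite{HN,BC} the description of cointegrals by a coaction on the dual of the regular bimodule. Proposition~\ref{prop:structure} extends the structure theorem of \cite{HN}, which has categorical versions in \cite{Sch,ENO}. We take from Shimizu \cite[Sec.~4]{Sh1} the idea that the central monad is the action of an algebra in $\C\boxtimes\C^{\mathrm{rev}}$. Combining these ideas gives a universal property, Proposition~\ref{prop:key}, which replaces the computations in the appendix of \cite{BGR}. Its proof needs neither a unital coproduct nor one-dimensional coefficients.

\subsection*{Outline of the paper}
Section~\ref{sec:mon} sets up weak quasi-Hopf algebras and their central monads, and Section~\ref{sec:coint} introduces cointegrals. Theorems~\ref{thm:A} and \ref{thm:B} are proved in Section~\ref{sec:main}. Section~\ref{sec:inter} contains the positive results on the intertwiner condition, and Section~\ref{sec:ex} the counterexamples. Three technical lemmas are proved in Appendix~\ref{app}.

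\subsection{Conventions}
The base ring $k$ is commutative and non-zero, and $\otimes$ and $(?)^*$ are taken over $k$. Algebras, modules and bimodules are finitely generated projective over $k$. Finite tensor categories are those of \cite{EGNO}, over an algebraically closed field. We write $a=a_1\otimes a_2$ for elements of a tensor square and $\Delta(h)=h_{(1)}\otimes h_{(2)}$, with sums implied. The symbol $?$ marks the argument of a function.

\section{Monadic cointegrals}\label{sec:mon}

\subsection{Weak quasi-Hopf algebras}\label{sec:wqh}
We follow \cite{MS} and \cite[Sec.~4]{HN2}, with the coassociator convention of \cite{BGR}. Let $H$ be an algebra with a multiplicative linear map $\Delta\colon H\to H\otimes H$ and an algebra map $\eps\colon H\to k$ which is a counit for $\Delta$. Put $e=(\Delta\otimes\id)\Delta(1)$ and $e'=(\id\otimes\Delta)\Delta(1)$. Then $H$ is a \emph{weak quasi-Hopf algebra} if it is equipped with $\Phi\in eH^{\otimes3}e'$, $\Psi\in e'H^{\otimes3}e$, an anti-automorphism $S$ and elements $\alpha,\beta\in H$ such that
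\begin{gather*}
\Phi\Psi=e,\qquad \Psi\Phi=e',\qquad (\id\otimes\eps\otimes\id)(\Phi)=\Delta(1),\\
(\Delta\otimes\id)\Delta(h)\cdot\Phi=\Phi\cdot(\id\otimes\Delta)\Delta(h),\\
(\Delta\otimes\id\otimes\id)(\Phi)\,(\id\otimes\id\otimes\Delta)(\Phi)=(\Phi\otimes1)\,(\id\otimes\Delta\otimes\id)(\Phi)\,(1\otimes\Phi),\\
S(h_{(1)})\alpha h_{(2)}=\eps(h)\alpha,\qquad h_{(1)}\beta S(h_{(2)})=\eps(h)\beta,\\
S(\Phi_1)\alpha\Phi_2\beta S(\Phi_3)=1=\Psi_1\beta S(\Psi_2)\alpha\Psi_3 .
\end{gather*}
It follows that $\eps S=\eps$, and we normalise $\eps(\alpha)=\eps(\beta)=1$. Quasi-Hopf algebras are the case $\Delta(1)=1\otimes1$. The weak quasi-Hopf algebra $H^\cop$ has the flipped coproduct and the data $\Psi_{321}$, $S^{-1}$, $S^{-1}(\alpha)$, $S^{-1}(\beta)$. Likewise $H^\op$ has the opposite product and the data $\Psi$, $S^{-1}$, $S^{-1}(\beta)$, $S^{-1}(\alpha)$.

The category $\C$ of left $H$-modules is monoidal, with
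\[
X\odot Y=\Delta(1)(X\otimes Y)
\]
and associator $X\odot(Y\odot Z)\to(X\odot Y)\odot Z$ given by $\Phi$. We often write $XY$ for $X\odot Y$ and omit associators from composites. A linear map defined on $X\odot Y$ is extended to $X\otimes Y$ by first applying $\Delta(1)$, and similarly for more factors.

The category $\C$ is rigid. The duals $X^\vee$ and $\rd X$ are $X^*$ with the actions $\xi(S(h)?)$ and $\xi(S^{-1}(h)?)$. In terms of dual bases,
\[
\ev_X(\xi\otimes x)=\xi(\alpha x),\qquad \coev_X(1)=\beta x_i\otimes x^i .
\]
We identify $(\rd X)^\vee=X$, so that $\ev_{\rd X}$ and $\coev_{\rd X}$ are the right duality maps of $X$. Set
\begin{align*}
p^R&=\Phi_1\otimes\Phi_2\beta S(\Phi_3), & q^R&=\Psi_1\otimes S^{-1}(\alpha\Psi_3)\Psi_2,\\
p^L&=\Psi_2S^{-1}(\Psi_1\beta)\otimes\Psi_3, & q^L&=S(\Phi_1)\alpha\Phi_2\otimes\Phi_3 .
\end{align*}
Inserting $\coev_Y$ on either side of an object $Z$ gives the maps
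\begin{equation}\label{eq:insert}
\begin{aligned}
Z&\to(ZY)Y^\vee, & z&\mapsto p^R_1z\otimes p^R_2y_i\otimes y^i,\\
Z&\to Y(Y^\vee Z), & z&\mapsto S(p^L_1)y_i\otimes y^i\otimes p^L_2z .
\end{aligned}
\end{equation}

Write $\tS(a\otimes b)=S(b)\otimes S(a)$. By naturality, the canonical isomorphism $\gamma\colon Y^\vee X^\vee\to(XY)^\vee$ has the form $\gamma(\eta\otimes\xi)=(\xi\otimes\eta)(f\,?)$ for a unique $f\in H\otimes H$, the \emph{Drinfeld twist}. Its inverse is precomposition with an element $\bar f$, which we take in $\Delta(1)H^{\otimes 2}\,\tS\Delta(1)$. Invertibility and $H$-linearity of $\gamma$ give
\begin{equation}\label{eq:f}
\bar ff=\Delta(1),\qquad f\,\Delta(S(h))=\tS(\Delta(h))\,f .
\end{equation}
For the analogous isomorphism $\gamma^r\colon\rd Y\,\rd X\to\rd(XY)$ we have
\begin{equation}\label{eq:gammar}
(\gamma^r)^\vee=\gamma\colon XY\to(\rd Y\,\rd X)^\vee,
\end{equation}
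since both sides correspond to the nested evaluation $XY\,\rd Y\,\rd X\to\one$. Hence $\gamma^r$ and its inverse are given by $\tS^{-1}(f)$ and $\tS^{-1}(\bar f)$. In particular, the Drinfeld twist of $H^\cop$ is $(S^{-1}\otimes S^{-1})(f)$.

A pivotal structure $\delta_X\colon X\to X^{\vee\vee}$ is the action of a unit $g\in H$, the \emph{pivot}. Linearity and monoidality of $\delta$, and the standard identity $\delta_{X^\vee}=(\delta_X^\vee)^{-1}$, read
\begin{equation}\label{eq:pivot}
S^2(h)=ghg^{-1},\qquad f\Delta(g)=\tS(f)(g\otimes g),\qquad S(g)=g^{-1}.
\end{equation}
The corresponding pivot of $H^\cop$ is $g^{-1}$.

\subsection{The central monads}
The maps $\xi\otimes x\mapsto\xi(?x)$ exhibit $H^*$ as the coend of $X^*\otimes X$ in $k$-modules. Since $\odot$ is cut out of $\otimes$ by natural idempotents, each coend in \eqref{eq:monads}, formed with $\odot$, exists as a direct summand of $H^*\otimes V$. Its dinatural transformation $\iota_X$ is induced by $\xi\otimes v\otimes x\mapsto\xi(?x)\otimes v$. For instance, $A_2(V)$ is the image of $1$ under the non-unital action
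\begin{equation}\label{eq:A2}
h.(\phi\otimes v)=\phi\big(S(h_{(1)})\,?\,h_{(2,2)}\big)\otimes h_{(2,1)}v .
\end{equation}
For quasi-Hopf algebras these are the realisations used in \cite[Sec.~3.3]{BGR}.

The unit of $A_2$ is $\iota_\one$. Its multiplication $\mu$ and its action $\epsilon$ on $\one$ are determined by
\[
\mu\circ\iota_Y\circ(\id\otimes\iota_X\otimes\id)=\iota_{XY}\circ(\gamma\otimes\id),\qquad \epsilon\circ\iota_X=\ev_X ,
\]
see \cite{BV} and \cite[Sec.~2.2]{BGR}. In the pivotal case, the maps
\[
X^\vee(VX)\xrightarrow{\ \Phi\ }(X^\vee V)X\xrightarrow{\id\otimes\delta_X}(X^\vee V)X^{\vee\vee}\xrightarrow{\iota_{X^\vee}}A_4(V)
\]
induce an isomorphism of Hopf monads $\kappa\colon A_2\to A_4$. This is \cite[Prop.~2.4]{BGR}, whose proof uses only the pivotal structure and the universal property of the coends. Explicitly,
\begin{equation}\label{eq:kappa}
\kappa(\phi\otimes v)=\phi\big(S(\Phi_1)S(?)g\,\Phi_3\big)\otimes\Phi_2v .
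\end{equation}
Passing from $H$ to $H^\cop$ reverses the tensor product, and turns $A_2,A_4$ into $A_3,A_1$.

\begin{mydef}
A \emph{monadic cointegral in $A_i(V)$} is a morphism of $A_i$-modules from $\one$ to the free module $A_i(V)$.
\end{mydef}

We identify such a morphism with the image of $1$. If $V$ is a dual of $W$, this is a bilinear form on $W\times H$.

\section{Cointegrals for weak quasi-Hopf algebras}\label{sec:coint}

\subsection{Definitions}
Put $\Omega=\tS(p^L)f$ and $\Omega'=\tS^{-1}(q^L\bar f)$.

\begin{mydef}\label{def:coint}
Let $W\in\C$ and let $\lambda\colon W\to H^*$ be linear. It is a \emph{right cointegral with coefficients in $W$} if, for all $a,h\in H$ and $w\in W$,
\begin{align}
\lambda_w(S(a)h)&=\lambda_{a_{(2)}w}\big(hS^{-1}(a_{(1)})\big),\label{eq:E}\\
(\lambda_w\otimes\id)\big(\Omega\,\Delta(h)\,\Omega'\big)&=\lambda_{\Psi_3w}\big(hS^{-1}(\Psi_2)\big)\,\Psi_1 .\label{eq:C}
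\end{align}
If $H$ is pivotal, $\lambda$ is a \emph{left symmetrised cointegral} if
\begin{align}
\lambda_w(ha)&=\lambda_{a_{(2)}w}(a_{(1)}h),\label{eq:Es}\\
(\id\otimes\lambda_w)\big(q^L\Delta(h)p^L\big)&=\lambda_{\Psi_3w}(\Psi_2h)\,gS^{-1}(\Psi_1).\label{eq:Cs}
\end{align}
\emph{Left} and \emph{right symmetrised} cointegrals are the respective notions for $H^\cop$.
\end{mydef}

Suppose $H$ is a quasi-Hopf algebra over a field and $W$ is its modulus $\modu$. Then \eqref{eq:C} and \eqref{eq:Cs} are the defining equations in \cite[Defs.~3.2, 4.3]{BGR}, and their solutions automatically satisfy \eqref{eq:E} and \eqref{eq:Es}. So we recover the known notions.

\subsection{Cointegrals via coactions}
Let $\B$ be the rigid monoidal category of $H$-bimodules, that is, of modules over $H\otimes H^\op$. Thus $B\odot B'=\Delta(1)(B\otimes B')\Delta(1)$, the associator is $t\mapsto\Phi.t.\Psi$, and $B^\vee$ is $B^*$ with $a.\phi.b=\phi(S(a).?.S^{-1}(b))$. We embed $\C$ in $\B$ by letting $H$ act on the right through $\eps$.

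The regular bimodule $H$ is a coalgebra in $\B$, and \emph{comodule} will mean left comodule over it. Its dual $E=H^\vee$ is an algebra with product $\Delta^\vee\circ\gamma$. In any left $\B$-module category, $\ev_H$ and $\coev_H$ identify left $E$-modules with comodules. In particular the regular $E$-module has a coaction $\rho\colon E\to H\odot E\subset\End_k(H)$.

\begin{lemma}\label{lem:rho}
We have $\rho(\phi)(h)=(\phi\otimes\id)(\Omega\,\Delta(h)\,\Omega')$.
\end{lemma}

The proof is in Appendix~\ref{app:rho}.

\begin{lemma}\label{lem:comod}
For $B\in\B$, the rule $\tilde\lambda(a\otimes w)=\lambda_w.a$ identifies bimodule maps $H\odot W\to B$ with linear maps $\lambda\colon W\to B$ satisfying $a.\lambda_w=\lambda_{a_{(2)}w}.a_{(1)}$. For $B=E$, the comodule maps correspond to the right cointegrals.
\end{lemma}

\begin{proof}
As a right module, $H\odot W$ is a summand of $H\otimes W$, generated by the elements $\Delta(1)(1\otimes w)$. Let $\lambda_w$ be the image of this element. The stated condition for $a=1$ says that $\tilde\lambda$ factors through the summand, and for general $a$ it says that $\tilde\lambda$ is left linear. For $B=E$ it is \eqref{eq:E}.

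The coaction of $H\odot W$ sends $\Delta(1)(1\otimes w)$ to $\Psi_1\otimes\Psi_2\otimes\Psi_3w$. So $\tilde\lambda$ is a comodule map if and only if
\begin{equation}\label{eq:Crho}
\rho(\lambda_w)=\Psi_1\otimes\lambda_{\Psi_3w}.\Psi_2 .
\end{equation}
By Lemma~\ref{lem:rho}, this is \eqref{eq:C}.
\end{proof}

\subsection{The action of bimodules on modules}
For $X,Y\in\C$, let $[X,Y]=\Hom_k(X,Y)$ be the bimodule with $a.t.b=a\circ t\circ b$. We call these bimodules \emph{elementary}. They satisfy
\[
[X,Y]\odot[X',Y']=[XX',YY'],\qquad [X,Y]^\vee=[\rd X,Y^\vee],
\]
and the action of $H$ on $X$ is a bimodule map $\pi_X\colon H\to[X,X]$.

Any bimodule $B$ embeds in $[H,B]$ by $b\mapsto b.?$, and this embedding is split over $k$. Applying the same to the cokernel shows that $B$ is the kernel of a map between elementary bimodules.

For $B\in\B$ and $V\in\C$, let $B\act V$ be the image of $1$ under the action
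\[
h.(b\otimes v)=h_{(1)}.b.S(h_{(2,2)})\otimes h_{(2,1)}v
\]
on $B\otimes V$. Then $[X,Y]\act V=Y(VX^\vee)$, and $W\act V=WV$ for $W\in\C$. By \eqref{eq:A2}, $E\act V=A_2(V)$.

\begin{lemma}\label{lem:act}
\leavevmode
\begin{enumerate}
\item The functor $\act$ makes $\C$ a left $\B$-module category. For $B=[X,Y]$ and $B'=[X',Y']$, the associativity isomorphism $B\act(B'\act V)\cong(B\odot B')\act V$ is rebracketing followed by $\gamma\colon X'^\vee X^\vee\to(XX')^\vee$.
\item The monad $E\act\,?$ is $A_2$. Hence $A_2$-modules are the same as comodules in $\C$.
\item Let $N$ be an $A_2$-module with action $r$ and corresponding coaction $R\colon N\to H\act N$. Put $r_Y=r\circ\iota_Y$. Then
\[
(\pi_Y\act N)\circ R=(\id_Y\otimes r_Y\otimes\id_{Y^\vee})\circ(\coev_Y\otimes\id_N\otimes\coev_Y).
\]
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:act}. By (3) and the zig-zag identity, the coaction $u\colon\one\to H\act\one$ of the trivial module satisfies $(\pi_Y\act\one)\,u=\coev_Y$. That is, $u(1)=\beta$.

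\section{Main Theorem}\label{sec:main}

\subsection{Left and right monadic cointegrals}

\begin{thm}\label{thm:main}
Rows 2 and 3 of Table~\ref{tab} are bijections from the right, respectively left, cointegrals with coefficients in $W$ to the monadic cointegrals in $A_2(W^\vee)$, respectively $A_3(\rd W)$.
\end{thm}

The idea is that $H\odot W$ corepresents the functor $\C(\one,\,?\act W^\vee)$, compatibly with coactions. We prove this for an arbitrary bimodule $P$ in place of $W$. Put $V=P^\vee\act\one$ and
\[
\eta=\Big[\one\xrightarrow{u}H\act\one\xrightarrow{H\act(\coev_P\act\one)}H\act\big((P\odot P^\vee)\act\one\big)\cong(H\odot P)\act V\Big].
\]

\begin{prop}\label{prop:key}
For every $B\in\B$ the map
\[
\Theta_B\colon\B(H\odot P,B)\to\C(\one,B\act V),\qquad\varphi\mapsto(\varphi\act V)\circ\eta ,
\]
is bijective, and it is natural in $B$. If $B$ is a comodule, then $\varphi$ is a comodule map if and only if $\Theta_B(\varphi)$ is.
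\end{prop}

\begin{proof}
Naturality is clear. Suppose first that $P=\one$. For $B=[X,Y]$, the bimodule maps $H\to B$ are the maps $h\mapsto t\circ\pi_X(h)$ with $t\in\C(X,Y)$. Such a map is sent to $(t\otimes\id)\coev_X$, so $\Theta_B$ is bijective by duality. Both sides are left exact in $B$, and every bimodule is a kernel of a map between elementary ones. Hence $\Theta_B$ is bijective for all $B$. For general $P$, the map $\Theta_B$ is the composite of bijections
\[
\B(H\odot P,B)\cong\B(H,B\odot P^\vee)\cong\C\big(\one,(B\odot P^\vee)\act\one\big)\cong\C(\one,B\act V).
\]

The morphism $\eta$ is a comodule map. Indeed, $u$ is one by coassociativity, the second arrow is a map of cofree comodules, and the last is one by the pentagon axiom for $\act$.

Now let $B$ be a comodule, and consider the two elements $\rho_B\circ\varphi$ and $(\id\otimes\varphi)\circ\rho_{H\odot P}$ of $\B(H\odot P,H\odot B)$. Identify $(H\odot B)\act V$ with $H\act(B\act V)$. Since $\eta$ is a comodule map, their images under $\Theta_{H\odot B}$ are
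\[
(\rho_B\act V)\circ\Theta_B(\varphi)\qquad\text{and}\qquad\big(H\act\Theta_B(\varphi)\big)\circ u .
\]
As $\Theta_{H\odot B}$ is injective, the first pair agrees exactly when the second does.
\end{proof}

For $P=W\in\C$ we have $V=W^\vee$, and we view elements of $B\act W^\vee$ as linear maps $W\to B$. Let $\omega$ be the linear endomorphism $b\otimes v\mapsto\Phi_1.b.S(\Phi_3)\otimes\Phi_2v$ of $B\otimes W^\vee$.

\begin{lemma}\label{lem:explicit}
In the notation of Lemma~\ref{lem:comod},
\[
\Theta_B(\tilde\lambda)(w)=\beta.\lambda_{\bar f_2w}.\bar f_1,\qquad
\big(\omega\,\Theta_B(\tilde\lambda)\big)(w)=\lambda_{p^R_2w}.p^R_1\beta .
\]
\end{lemma}

\begin{proof}
Both formulas are natural in $B$, so we may assume $B=[X,Y]$. Then $t(x\otimes w)=\lambda_w(x)$ defines a morphism $t\colon XW\to Y$, and $\tilde\lambda$ is $\pi_X\otimes\id\colon H\odot W\to[X,XW]$ followed by composition with $t$. Therefore
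\[
\Theta_B(\tilde\lambda)=\Big[\one\xrightarrow{\coev_X}XX^\vee\xrightarrow{\id\otimes\coev_W\otimes\id}(XW)(W^\vee X^\vee)\xrightarrow{t\otimes\id}Y(W^\vee X^\vee)\Big].
\]
This equals $(t\otimes\gamma^{-1})\coev_{XW}$. As a linear map $X\otimes W\to Y$ it is $z\mapsto\beta\,t(\bar fz)$, which is the first formula.

On elementary bimodules, $\omega$ is the associator $Y(W^\vee X^\vee)\to(YW^\vee)X^\vee$. With this bracketing the composite is $\coev_X$, followed by the map $X\to(XW)W^\vee$ from \eqref{eq:insert}, followed by $t$. This gives $x\otimes w\mapsto t(p^R_1\beta x\otimes p^R_2w)$, which is the second formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $P=W$ and $B=E$ in Proposition~\ref{prop:key}. The comodule maps $H\odot W\to E$ are the right cointegrals by Lemma~\ref{lem:comod}. The comodule maps $\one\to E\act W^\vee$ are the monadic cointegrals in $A_2(W^\vee)$ by Lemma~\ref{lem:act}. The first formula of Lemma~\ref{lem:explicit} is row 2. Row 3 is row 2 for $H^\cop$.
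\end{proof}

\subsection{Symmetrised monadic cointegrals}

\begin{thm}\label{thm:pivotal}
Let $H$ be pivotal. Rows 1 and 4 of Table~\ref{tab} are bijections from the right, respectively left, symmetrised cointegrals with coefficients in $W$ to the monadic cointegrals in $A_1(\rd W)$, respectively $A_4(W^\vee)$.
\end{thm}

\begin{proof}
Define a linear automorphism of $H^*$ by $\nu(\phi)=\phi(S(?)g)$. Since $gS^{-1}(b)=S(b)g$, it satisfies
\begin{equation}\label{eq:nu}
\nu(a.\phi.b)(h)=\nu(\phi)(bha)\qquad(\phi\in E).
\end{equation}
We claim that $\lambda$ is a right cointegral if and only if $\hat\lambda=\nu\circ\lambda$ is a left symmetrised cointegral. By \eqref{eq:nu}, condition \eqref{eq:E} for $\lambda$ is \eqref{eq:Es} for $\hat\lambda$. Put $y=q^L\Delta(h)p^L$. By \eqref{eq:f} and \eqref{eq:pivot},
\[
\Omega\,\Delta(S(h)g)\,\Omega'=\tS(p^L)\,\tS(\Delta(h))\,\tS(f)\,\tS(q^L\bar f)\,(g\otimes g)=\tS(y)(g\otimes g).
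\]
So \eqref{eq:C}, evaluated at $S(h)g$, becomes
\[
\hat\lambda_w(y_2)\,S(y_1)g=\hat\lambda_{\Psi_3w}(\Psi_2h)\,\Psi_1 .
\]
Multiplying by $g^{-1}$ on the right and applying $S^{-1}$ turns this into \eqref{eq:Cs}. This proves the claim.

By Theorem~\ref{thm:main}, $\hat\lambda\mapsto\kappa\,\Theta_E(\tilde\lambda)$ is now a bijection onto the monadic cointegrals in $A_4(W^\vee)$. By \eqref{eq:kappa} we have $\kappa=(\nu\otimes\id)\circ\omega$. The second formula of Lemma~\ref{lem:explicit} and \eqref{eq:nu} then give row 4. Row 1 is row 4 for $H^\cop$, whose element $p^R$ is the flip of $p^L$.
\end{proof}

\begin{rmrk}
For a quasi-Hopf algebra and $W=\modu$, rows 2 and 3 are the maps of \cite[Thm.~4.1]{BGR}. Rows 1 and 4 are non-zero multiples of the maps $\mathbb A_1,\mathbb A_4$ in \cite[App.~A.4]{BGR}, by \eqref{eq:Es} and the last identity of \cite[App.~A.3]{BGR}. In the table of \cite{BGR} these two maps are printed with $S$ and $S^{-1}$ interchanged. We compare with the versions used in the proof there.
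\end{rmrk}

\subsection{Existence and uniqueness}
Let $D=\{c\in H\mid ch=\eps(h)c\text{ for all }h\in H\}$, a left ideal of $H$.

\begin{thm}\label{thm:exist}
The module $D$ is an invertible object of $\C$. Restriction, $\lambda\mapsto(w\mapsto\lambda_w|_D)$, is a bijection from the right cointegrals with coefficients in $W$ to $\C(W,D^\vee)$. Over an algebraically closed field, $D$ is the socle of the projective cover of $\one$.
\end{thm}

For a bimodule $B$ let $QB=B\otimes_Hk$, where $H$ acts on $k$ through $\eps$. The counit identifies both $Q(H\odot W)$ and $Q(W\odot H)$ with $W$.

\begin{prop}\label{prop:structure}
For every comodule $B$, the module $QB$ lies in $\C$, and the composite $\theta_B\colon B\to H\odot B\to H\odot QB$ is an isomorphism of comodules.
\end{prop}

\begin{proof}
For $B=H\odot W$ the map $\theta_B$ is the identity. Given $P\in\B$, choose $W\in\C$ with $W^\vee\cong P^\vee\act\one$. By Proposition~\ref{prop:key}, $H\odot P$ and $H\odot W$ corepresent the same functor on comodules, so they are isomorphic. Thus the claim holds for all cofree comodules.

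Any comodule $B$ is the equaliser of the standard pair of comodule maps from $H\odot B$ to $H\odot(H\odot B)$, and this equaliser splits in $\B$. The functors $Q$ and $H\odot Q(?)$ are defined on all of $\B$, so they preserve it. Hence $QB$ is a summand of $Q(H\odot B)\in\C$, and $\theta_B$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
The module $QE$ is the quotient of $H^*$ by the elements $\phi(?S^{-1}(b))-\eps(b)\phi$. Their common kernel in $H$ is $D$. As $QE$ is finitely generated projective over $k$, so is $D=(QE)^*$, and restriction identifies $QE$ with $D^\vee$. Thus
\begin{equation}\label{eq:EHD}
E\cong H\odot D^\vee
\end{equation}
as comodules. Comodule maps $H\odot W\to E$ therefore correspond to $\B(H\odot W,D^\vee)=\C(W,D^\vee)$, and the correspondence is restriction.

Applied to $H^\cop$, \eqref{eq:EHD} gives $\rd H\cong\rd D\odot H$. Taking duals of these two isomorphisms, we get
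\[
H\cong H^\vee\odot D\cong H\odot(D^\vee D),\qquad H\cong D\odot\rd H\cong(D\,\rd D)\odot H
\]
in $\B$. Applying $Q$ gives $D^\vee D\cong\one\cong D\,\rd D$. So $D$ is invertible.

Over an algebraically closed field, $D$ is therefore simple. Let $e_0$ be a primitive idempotent with $\eps(e_0)=1$. Then $D=De_0\subset He_0$, and $He_0$ is the projective cover of $\one$. Its socle is simple \cite[Sec.~6.4]{EGNO}, so it equals $D$.
\end{proof}

Theorem~\ref{thm:B} follows, using $H^\cop$, the bijection $\nu$ and $\rd D\cong D^\vee$ for the other three kinds.

\section{The intertwiner condition}\label{sec:inter}

\subsection{Characterisation by one equation}
In this section $W=D^\vee$ and $M=A_2(W^\vee)\cong A_2(D)$. Define a linear map $\partial\colon M\to H\otimes M$ by $\mu(\phi\otimes m)=(\phi\otimes\id)\partial(m)$. An $H$-invariant $\ell\in M$ is a monadic cointegral if and only if
\begin{equation}\label{eq:M}
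\partial(\ell)=\alpha\otimes\ell .
\end{equation}
For quasi-Hopf algebras, this is the linear equation which \cite[Sec.~3.3]{BGR} writes out in terms of an element $\tau\in H^{\otimes5}$. In terms of $r_Y=\mu\circ\iota_Y$ it says that $r_Y(\xi\otimes\ell\otimes y)=\xi(\alpha y)\ell$ for all $Y$, $\xi$ and $y$. Put $\sigma=(\id\otimes\Delta)(p^L)\,(1\otimes p^R)$.

\begin{thm}\label{thm:single}
\leavevmode
\begin{enumerate}
\item Every linear map $D^\vee\to H^*$ satisfying \eqref{eq:C} is a right cointegral.
\item An element $\ell\in M$ is a monadic cointegral if and only if
\begin{equation}\label{eq:Mnew}
(S(\sigma_1)\otimes1)\;\partial(\sigma_2.\ell)\;(\sigma_3\otimes1)=\beta\otimes\ell .
\end{equation}
\item If $H$ is a quasi-Hopf algebra and $q^R$ is invertible, then every solution of \eqref{eq:M} is a monadic cointegral.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Identify $E=H\odot W$ by \eqref{eq:EHD}, and let $\lambda$ satisfy \eqref{eq:Crho}. Put $t(w)=(\eps\otimes\id)(\lambda_w)\in W$. Applying $\eps$ to the middle factor of \eqref{eq:Crho} gives $\lambda_w=1_{(1)}\otimes t(1_{(2)}w)$. This element lies in $H\odot W$, so $\id\otimes t$ preserves $YW$ for every $Y\in\C$. Substituting back into \eqref{eq:Crho} shows that $\id\otimes\id\otimes t$ commutes with the associator $(XY)W\to X(YW)$.

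Take $Y$ inverse to $W$ and $X=W$. Since $YW\cong k$, the map $\id\otimes t$ acts on it by a scalar $c$. So $\id\otimes\id\otimes t=c$ on $X(YW)$, and hence on $(XY)W$. As $XY\cong\one$, we get $t=c\,\id$. Thus $\lambda$ is $c$ times the cointegral corresponding to $\id_W$ in Theorem~\ref{thm:exist}.

(2) By \eqref{eq:EHD} there are isomorphisms of comodules
\[
M\cong(H\odot W)\act W^\vee\cong H\act(WW^\vee)\cong H\act\one .
\]
We use them to identify $M$ with the cofree comodule $H\act\one\subset H$. Its counit is $\eps$, and the monadic cointegrals are the multiples of $\beta$.

By Lemma~\ref{lem:act}(3) and \eqref{eq:insert}, the left side of \eqref{eq:Mnew} is the coaction $R(\ell)$, rebracketed from $Y(MY^\vee)$ to $(YM)Y^\vee$. The rebracketing is natural in $M$, and trivial when $M$ is replaced by $\one$. Hence a monadic cointegral satisfies \eqref{eq:Mnew}. Conversely, apply $\id\otimes\eps$ to \eqref{eq:Mnew}. Since $M$ is cofree, the left side becomes $\ell$. So $\ell=\eps(\ell)\beta$.

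(3) Keep this identification. Since $(H\act\eps)\circ R=\id$, Lemma~\ref{lem:act}(3) gives
\[
\eps\circ r_Y=(\ev_Y\otimes\ev_Y)\circ(\id\otimes\pi_Y\otimes\id).
\]
Writing out the one associator involved, we find
\[
\eps\,r_Y(\xi\otimes a\otimes y)=\xi\big(\alpha\,\Psi_1aS(\Psi_2)\alpha\Psi_3\,y\big)=\xi\big(\alpha\,q^R_1aS(q^R_2)\,y\big).
\]
A solution of \eqref{eq:M} therefore satisfies $\alpha\,q^R_1\ell S(q^R_2)=\eps(\ell)\alpha$. If $q^R$ is invertible, then so is $S^{-1}(\alpha)=(\eps\otimes\id)(q^R)$, and so is the linear map $a\mapsto q^R_1aS(q^R_2)$. This map sends $\beta$ to $1$. Hence $\ell=\eps(\ell)\beta$.
\end{proof}

\subsection{Basic algebras and generic twists}
Let $H$ be a quasi-Hopf algebra over an algebraically closed field. A \emph{twist} is an invertible element of the affine space
\[
\mathcal G=\{G\in H\otimes H\mid(\eps\otimes\id)(G)=1=(\id\otimes\eps)(G)\}.
\]
The twisted quasi-Hopf algebra $H_G$ has coproduct $G^{-1}\Delta(?)G$, antipode $S$, and duality maps $\ev\circ G$ and $G^{-1}\circ\coev$. Its coassociator is such that $G$ makes the identity functor a monoidal equivalence between the two module categories.

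Together with Theorem~\ref{thm:single}(3), the next result proves Theorem~\ref{thm:C}(1).

\begin{prop}
\leavevmode
\begin{enumerate}
\item If all simple $H$-modules are one-dimensional, then $q^R$ is invertible. This applies whenever $\dim H\le5$.
\item The twists $G$ for which the element $q^R_G$ of $H_G$ is invertible form a dense open subset of $\mathcal G$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) It suffices to show $(\chi\otimes\chi')(q^R)\ne0$ for all characters $\chi,\chi'$. This number is the product of $(\chi\otimes\chi'\otimes\chi'S^{-1})(\Psi)$ and $\chi'S^{-1}(\alpha)$. The first factor is non-zero as $\Psi$ is invertible, and the second by the last axiom in Section~\ref{sec:wqh}.

If $\dim H\le5$ and some simple module $X$ has dimension greater than one, then $H\cong k\times M_2(k)$. This gives $X\otimes X^\vee\cong\one\oplus X^{\oplus m}$, so $4=1+2m$, which is impossible.

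(2) The evaluation morphism $(X\otimes Y)\otimes\rd Y\to X$ sends $x\otimes y\otimes\eta$ to $\eta(q^R_2y)\,q^R_1x$. Twisting precomposes it with $(\Delta\otimes\id)(G)(G\otimes1)$. Hence
\[
q^R_G=T(G)\,G,\qquad\text{where}\quad T(G)=(1\otimes S^{-1}(G_2))\,q^R\Delta(G_1).
\]
Invertibility of $G$ and invertibility of $T(G)$ are open conditions on the irreducible variety $\mathcal G$. The first holds at $1\otimes1$, so it is enough to find one $G\in\mathcal G$ with $T(G)$ invertible.

Put $T'(z)=\Delta(z_1)p^R(1\otimes S(z_2))$. The standard identities \cite[Sec.~3.4]{BGR}
\[
(1\otimes S^{-1}(a_{(2)}))\,q^R\Delta(a_{(1)})=(a\otimes1)q^R,\qquad T(p^R)=1\otimes1
\]
give $TT'=\id$. Moreover $T'(z)\in\mathcal G$ if and only if $z_1\eps(z_2)=1=z_1\beta S(z_2)$. The solutions form the coset $q^R+L$ of the left ideal
\[
L=\{z\in H\otimes H\mid z_1\eps(z_2)=0=z_1\beta S(z_2)\}.
\]
Since $1\otimes1-(1\otimes S^{-1}(\beta))q^R$ lies in $L$, we have $(H\otimes H)q^R+L=H\otimes H$. Bass's theorem \cite[(20.9)]{Lam} says that if $Ra+L=R$ for a left ideal $L$ of a semilocal ring $R$, then $a+L$ contains a unit. So $q^R+L$ contains a unit $z$, and $G=T'(z)$ is as required.
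\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Arbitrary finite tensor categories}
The following lemma is a variant of the reconstruction arguments in \cite[Props.~2.6, 2.7]{EO} and \cite{Ha}. The former uses a base algebra and the latter concerns semisimple categories, so we include a proof in Appendix~\ref{app:rec}.

\begin{lemma}\label{lem:reconstruct}
Let $\C$ be a finite tensor category. Let $d$ be an additive function on its Grothendieck group such that $d(\one)=1$ and, for all simple $X,Y$, we have $d(X)=d(X^\vee)\in\mathbb Z_{>0}$ and $d(X\otimes Y)\le d(X)d(Y)$. Then $\C$ is tensor equivalent to the module category of a weak quasi-Hopf algebra in which $\dim X=d(X)$.
\end{lemma}

\begin{example}
Put $d=1$ on invertible objects and $d=N$ on the other simple objects, where $N$ bounds the length of the tensor product of any two simple objects. This function satisfies the hypotheses, and $\dim D=1$. So in every finite tensor category, Table~\ref{tab} describes the monadic cointegrals by linear forms on a weak quasi-Hopf algebra.

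If $\C$ is modular, take $W=\one$ and a non-zero right cointegral $\lambda$. By \cite[Prop.~6.1, Rem.~6.2]{BGR}, the form $\lambda(S(\beta)\,?)$ is then a two-sided integral of Lyubashenko's coend $A_2(\one)$.
\end{example}

\begin{example}
For the module category of Sweedler's Hopf algebra, give the non-trivial simple object, which is $D$, the dimension $2$. The projective cover of $\one$ then has a one-dimensional top and a two-dimensional socle, so $H$ is not a Frobenius algebra. Here the modulus $D^\vee$ is not a character.
\end{example}

\subsection{Solutions which are not intertwiners}
We prove Theorem~\ref{thm:C}(2) and (3). Let $\mathbb F$ be a field with $n+1\ge3$ elements, and let $K$ be the complex group algebra of $\mathbb F\rtimes\mathbb F^\times$. Write $t_b$ for the translations and $d_c$ for the dilations, and fix a non-trivial additive character $\psi$ of $\mathbb F$. The simple $K$-modules are the $n$ characters $\chi$ of $\mathbb F^\times$ and one module $X\cong X^\vee$, with basis $x_a$ ($a\in\mathbb F^\times$) and action
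\[
t_bx_a=\psi(b/a)x_a,\qquad d_cx_a=x_{ca}.
\]

For $K$ we have $D=\one$. The module $M=A_2(\one)$ has the basis $\delta_s$ dual to the group elements, with the conjugation action, and $r_Y(\xi\otimes\delta_s\otimes y)=\xi(sy)\delta_s$. For a twist $G$, the monoidal equivalence identifies the free $A_2$-module on $\one$ for $K_G$ with $M$. Under this identification, equation \eqref{eq:M} for $K_G$ reads
\begin{equation}\label{eq:Mtw}
r_Y\Big((\id\otimes\Delta)(G)\,(1\otimes G)\,(\xi\otimes\ell\otimes y)\Big)=\ev_Y\big(G(\xi\otimes y)\big)\,\ell .
\end{equation}
It is enough to test this on simple $Y$. The monadic cointegrals are the multiples of $\delta_1$, and no other solution is an intertwiner.

The vector $m_\chi=\sum_{b\ne0}\chi(b)^{-1}\delta_{t_b}$ spans a copy of $\chi$ in $M$, and
\[
j_\chi\colon X\to\mathbb Cm_\chi\otimes X,\qquad x_a\mapsto\chi(a)\,m_\chi\otimes x_a,
\]
is an isomorphism of modules. For each character $\eta$ define a linear form on $X^\vee\otimes X$ by $b_\eta(x^{a'}\otimes x_a)=\delta_{a,a'}\eta(a)$. These forms are linearly independent, and $b_1=\ev_X$. Using $\delta_{t_b}=\frac1n\sum_\eta\eta(b)m_\eta$, we get
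\begin{equation}\label{eq:gauss}
r_X\circ(\id\otimes j_\chi)=\sum_\eta c(\eta/\chi)\,b_\eta(?)\,m_\eta,\qquad c(\theta)=\frac1n\sum_{z\ne0}\theta(z)\psi(z).
\end{equation}
Here $c(1)=-1/n$, and the other Gauss sums $c(\theta)$ are non-zero as well.

Suppose we are given $U_\chi\in GL(X)$ with $U_1=\id$, and linearly independent $N_\eta\in\End(X)$. Since $K$ is semisimple, we can define a twist $G$ by its action on the simple $K\otimes K$-modules:
\begin{itemize}
\item on $\chi\otimes X$, it is $m_\chi\otimes x\mapsto j_\chi(U_\chi x)$;
\item on $X^\vee\otimes X$, it is any automorphism with $b_\eta(G(\xi\otimes x))=\xi(N_\eta x)$ for all $\eta$;
\item on all the others, it is the identity.
\end{itemize}
The second choice is possible because both families of forms are linearly independent.

\begin{lemma}\label{lem:matrix}
The vector $\ell=\sum_\chi v_\chi m_\chi$ solves \eqref{eq:Mtw} if and only if
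\begin{equation}\label{eq:matrix}
N_\eta\sum_\chi c(\eta/\chi)\,v_\chi U_\chi=v_\eta N_1\qquad\text{for all }\eta .
\end{equation}
\end{lemma}

\begin{proof}
If $Y$ is a character, then $G$ acts trivially on all products involved and translations act trivially on $Y$. So both sides of \eqref{eq:Mtw} equal $\xi(y)\ell$.

Let $Y=X$. The element $1\otimes G$ sends $\xi\otimes m_\chi\otimes y$ to $\xi\otimes j_\chi(U_\chi y)$. As $j_\chi$ is a module map, $(\id\otimes\Delta)(G)$ sends this to $(\id\otimes j_\chi)\,G(\xi\otimes U_\chi y)$. By \eqref{eq:gauss}, the left side of \eqref{eq:Mtw} is therefore $\sum_{\eta,\chi}c(\eta/\chi)v_\chi\,\xi(N_\eta U_\chi y)\,m_\eta$. The right side is $\xi(N_1y)\,\ell$.
\end{proof}

\begin{example}[Theorem~\ref{thm:C}(2)]
Choose any basis of $X$ indexed by the characters, with matrix units $\mathsf e_{\eta,\theta}$. Put $s_\eta=c(\eta)-\delta_{\eta,1}$, which is non-zero, and
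\[
N_\eta=\mathsf e_{1,\eta},\qquad U_\chi=\sum_\eta\frac{s_\eta}{c(\eta/\chi)}\,\mathsf e_{\eta,\eta}+\frac1{c(1)}\,\mathsf e_{\chi,1}.
\]
Then $U_1=\id$, and every other $U_\chi$ is triangular with non-zero diagonal entries. Moreover
\[
c(\eta/\chi)\,N_\eta U_\chi=s_\eta\,\mathsf e_{1,\eta}+\delta_{\eta,\chi}\,N_1 .
\]
So \eqref{eq:matrix} holds whenever $\sum_\chi v_\chi=0$. Together with $\delta_1$, this gives $n$ linearly independent solutions of \eqref{eq:M}. For $n=2$ the group is the symmetric group $S_3$, and $K_G$ has dimension $6$.
\end{example}

\begin{example}[Theorem~\ref{thm:C}(3)]
Let $n=3$, so that the group is the alternating group of degree four. Take $\psi(1)=1$ and $\psi(z)=-1$ for $z\neq0,1$. Then $c(\theta)=\frac23-\delta_{\theta,1}$. With $J=\operatorname{diag}(0,\sqrt3,-\sqrt3)$, put
\[
(U_1,U_\chi,U_{\chi^2})=(1,\,1+J,\,1-J),\qquad N_\eta=(2-U_\eta)^{-1},
\]
where $\chi$ is a non-trivial character. The $N_\eta$ are linearly independent, because multiplying them by $1-J^2$ gives $1-J^2$, $1+J$ and $1-J$. Since $\sum_\theta c(\eta/\theta)U_\theta=2-U_\eta$ and $N_1=1$, the vector $m_1+m_\chi+m_{\chi^2}=3\delta_{t_1}$ solves \eqref{eq:matrix}. It is not invariant under conjugation.

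The element $\alpha$ of $K_G$ acts by $N_1=1$ on $X$ and by $1$ on the characters, so $\alpha=1$. Let $z=\sum_ax^a\otimes x_a$. Then
\[
\operatorname{tr}N_\eta=3\delta_{\eta,1}=b_\eta(z).
\]
So the two families of forms agree on $z$ and do not all vanish there, and we may choose $G$ on $X^\vee\otimes X$ to fix $z$. Then $G$ fixes all coevaluations, which means $\beta=1$. The antipode is that of $K$, so $S^2=\id$.
\end{example}

\begin{rmrk}
The same failure occurs for the other three monads. The algebras $K_G$ are pivotal, and the isomorphism $A_1\cong A_2$ of \cite[Prop.~3.1]{BGR} acts only on the factor $H^*$. So it matches the solutions of the two linear equations. For $A_3$ and $A_4$, use $(K_G)^\cop$.
\end{rmrk}

\appendix
\section{Proofs of the technical lemmas}\label{app}

The monoidal and duality structure of $\B$ on elementary bimodules is that of $\C$ in the second variable and that of $\C^\op$ in the first. In particular, the coevaluation of $[X,Y]$ is $\coev_Y\circ\ev_{\rd X}\in[X\,\rd X,YY^\vee]$, and the canonical isomorphism $\gamma$ of $\B$ is
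\begin{equation}\label{eq:gammaB}
[\rd X'\,\rd X,\;Y'^\vee Y^\vee]\to[\rd(XX'),(YY')^\vee],\qquad t\mapsto\gamma\circ t\circ(\gamma^r)^{-1}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:rho}}\label{app:rho}
For modules $X,Y$ over any weak quasi-Hopf algebra, consider
\[
c_{X,Y}=\Big[X^\vee\xrightarrow{\coev_Y\otimes\id}Y(Y^\vee X^\vee)\xrightarrow{\id\otimes\gamma}Y(XY)^\vee\Big].
\]
By \eqref{eq:insert}, $c_{X,Y}(\xi)$ is the linear map
\[
x\otimes y\mapsto\xi\big(S(p^L_2)f_1x\big)\,S(p^L_1)f_2y=(\xi\otimes\id)\big(\Omega(x\otimes y)\big).
\]
For $H^\op$, the element $p^L$ is $q^L$, and the Drinfeld twist is $\tS^{-1}(\bar f)$ by \eqref{eq:gammaB}. Written with the product of $H$, the element $\Omega$ of $H^\op$ is thus $\tS^{-1}(\bar f)\,\tS^{-1}(q^L)=\Omega'$. Applying the formula to $H\otimes H^\op$, we obtain in $\B$
\[
c_{H,H}(\phi)(z)=(\phi\otimes\id)(\Omega\,z\,\Omega').
\]
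Since $\rho=(\id\otimes\Delta^\vee)\circ c_{H,H}$, the lemma follows. \qed

\subsection{Proof of Lemma~\ref{lem:act}}\label{app:act}
(1) For elementary $B,B'$, the stated isomorphism and its inverse are composed of associators and $\gamma^{\pm1}$. Each therefore acts on $B\otimes B'\otimes V$ through a fixed element of $H^{\otimes5}$. Three legs act on $B$, $B'$ and $V$ from the left, and two act on $B$ and $B'$ from the right. The same elements define natural linear maps for arbitrary $B$ and $B'$.

We need these maps to be $H$-linear and mutually inverse on the relevant summands, and to satisfy the pentagon and unit axioms. For elementary bimodules this holds by coherence in $\C$ and associativity of $\gamma$. Every bimodule has a $k$-split embedding into an elementary one, and tensor products of such embeddings are injective. So the identities hold in general.

(2) The dual of $\pi_X$ is the map $\pi_X^\vee\colon[\rd X,X^\vee]\to E$, $\xi\otimes x\mapsto\xi(?x)$. Hence $\pi_X^\vee\act V=\iota_X$, and the two units agree. Dualising $(\pi_X\otimes\pi_Y)\Delta=\pi_{XY}$ shows that the product of $E$, composed with $\pi_Y^\vee\otimes\pi_X^\vee$, is the map \eqref{eq:gammaB} followed by $\pi_{XY}^\vee$.

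Now apply $?\act V$ and precompose with the associativity isomorphism from (1). To the left of $V$ we obtain $\gamma\colon Y^\vee X^\vee\to(XY)^\vee$. To the right of $V$ we obtain $((\gamma^r)^{-1})^\vee\circ\gamma$, which is $\id_{XY}$ by \eqref{eq:gammar}. This is the defining property of $\mu$.

(3) By definition $R=(H\act r)\circ(\coev_H\act N)$. We have
\[
(\pi_Y\otimes\id)\coev_H=(\id\otimes\pi_Y^\vee)\coev_{[Y,Y]} .
\]
The map $\coev_{[Y,Y]}\act N$ inserts $\coev_Y$ to the left of $N$. To the right of $N$ it inserts $\gamma^{-1}\circ(\ev_{\rd Y})^\vee$, which is again $\coev_Y$. Since $r\circ(\pi_Y^\vee\act N)=r_Y$, the formula follows. \qed

\subsection{Proof of Lemma~\ref{lem:reconstruct}}\label{app:rec}
Choose an algebra $H$ with $\C\simeq H\text{-mod}$ whose simple modules have dimensions $d$. Let $F$ be the forgetful functor, and identify $F\one=k$, with character $\eps$.

An exact functor from a finite abelian category to vector spaces is represented by a projective object. The multiplicities of its indecomposable summands are the dimensions of the functor on the simple objects. So one such functor is a retract of another whenever these dimensions satisfy the corresponding inequalities.

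The functors $F(X\otimes Y)$ and $FX\otimes FY$ extend to exact functors on $\C\boxtimes\C$ \cite[Prop.~1.11.2]{EGNO}, whose simple objects are the products $X\boxtimes Y$ of simple objects. We thus obtain natural maps
\[
F(X\otimes Y)\xrightarrow{\ i\ }FX\otimes FY\xrightarrow{\ p\ }F(X\otimes Y),\qquad p\,i=\id .
\]
The components $i_{X,\one}$ and $i_{\one,Y}$ are given by units $a,b\in H$ with $\eps(a)=\eps(b)$. Replace $i$ by $\eps(a)(a^{-1}\otimes b^{-1})\,i$ and adjust $p$ accordingly. Then both components are identities.

Define $\Delta(h)=i\circ h\circ p$. It is multiplicative with counit $\eps$, and $i$ identifies $X\otimes Y$ with $X\odot Y$. Transporting the associator of $\C$ and its inverse gives $\Phi$ and $\Psi$, and their axioms follow from those of $\C$.

The exact functor $X\mapsto F(X^\vee)^*$ has dimensions $d$, so it is isomorphic to $F$. Under the resulting identification $F(X^\vee)=(FX)^*$, each $h\in H$ acts as the transpose of an element $S(h)$. The map $S$ is an anti-automorphism because duality is an equivalence. By dinaturality, $F(\ev)\circ p$ and $i\circ F(\coev)$ are given by elements $\alpha$ and $\beta$ as in Section~\ref{sec:wqh}. The remaining axioms express the $H$-linearity of $\ev$ and $\coev$ and the zig-zag identities. \qed

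\end{document}
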